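# Failure probabilities for functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the domain of attraction of a max-stable distribution, the probability of a failure set beyond the range of the data can be estimated by moving the observations outwards until many of them fall in the set. Asymptotic normality of such estimators is known for bivariate data and for failure sets that, after standardization, are multiples of one fixed set. For random continuous functions only consistency is known. We prove asymptotic normality of a rank-based estimator for continuous functional data, uniformly over all increasing failure sets whose probability lies in a given range. For a class of models containing the usual Brown–Resnick processes, the extreme value index may vary and change sign. As an application we construct confidence intervals whose coverage is asymptotically exact, uniformly in the set. The main tool is a linearization of the exponent measure that holds for all increasing sets at once.

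## 1. Introduction

Consider $n$ independent copies of a random continuous function on a compact metric space $T$, such as the water level along a coast or the rainfall over a catchment. A structure fails when the function enters a given set. The probability $p$ of this event is often of order $1/n$ or smaller, so it must be estimated by extrapolation; see Coles and Tawn (1994, 1996) and de Haan and de Ronde (1998).

When $T$ has two points, asymptotically normal estimators of $p$ were obtained by de Haan and Sinha (1999) and by Drees and de Haan (2015), who also outline an extension to higher finite dimension. These results require a smooth exponent measure and failure sets that become multiples of a fixed set once the margins are standardized. The latter assumption already fails for the event that the sum of two Pareto variables with different indices is large. For much more general sets in finite dimension, de Valk (2016) estimates $\log p$ consistently, without a limit law.

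For $T=[0,1]$, de Haan and Lin (2003) estimate the exponent measure consistently, and Einmahl and Lin (2006) prove asymptotic normality of the estimators of the marginal tails. For the failure probability itself, only consistency has been established; see de Haan and Ferreira (2006, Section 10.5) and, for integrals, Ferreira, de Haan and Zhou (2012).

The purpose of this paper is to supply the missing limit law. We know of no earlier distributional result for failure probabilities of functional data. We assume nothing about the shape of the failure set except that it is increasing, and this is new for bivariate data too. We do assume asymptotic dependence between all sites and some smoothness of the exponent measure. In finite dimension, the existence of an angular density is enough.

The difficulty is that the partial derivatives of the exponent measure with respect to single sites have no modulus of continuity that is uniform in the set, because neighbouring sites are almost comonotone. Einmahl and Segers (2021) met this problem for empirical tail copulas at a bounded number of sites. They observed that the estimation error is nearly constant on a cluster of close sites. It therefore suffices to differentiate along directions that move whole clusters, and homogeneity, through Euler's identity, controls those derivatives. We follow them in using Euler's identity and the equicontinuity of the error. Here infinitely many sites are involved, and extrapolation multiplies the error by a factor that depends on the level and may differ between sites by a power of the effective sample size.

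Since the failure set is arbitrary, one theorem covers several problems:

- overtopping of a dike, $\{f: f(t)>d_n(t)\text{ for some }t\}$, for any sequence of profiles $d_n$;
- large areal rainfall or aggregate loss, $\{f:\int \phi_t(f(t))\,dt>y_n\}$, with nondecreasing $\phi_t\ge0$;
- large flooded area, where $f$ exceeds $d_n$ on more than a given fraction of $T$.

Section 2 linearizes the exponent measure. Section 3 contains the estimator and the main result, and Section 4 the confidence intervals. Sections 5 and 6 give the proofs. An auxiliary lemma and the calculations for the examples are in Appendices A and B.

## 2. Perturbations of increasing sets

Let $C(T)\subset\ell^\infty(T)$ be the spaces of continuous and of bounded real functions on $T$, with supremum norm $\|\cdot\|$. Inequalities between functions are pointwise, and real numbers are identified with constant functions. We write $\mu(f)=\int f\,d\mu$. The letters $c$ and $C$ denote positive constants that do not depend on $n$.

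We work on the logarithmic scale. Let $V$ be a random element of $C(T)$ with $\mathbb E e^{V(t)}=1$ for all $t$ and $\mathbb Ee^{\max V}<\infty$, and put
$$\nu(B)=\int_{\mathbb R}e^{-x}\,\mathbb P(x+V\in B)\,dx .$$
These are the exponent measures of the continuous max-stable processes with Gumbel margins and strictly positive spectral functions (Giné, Hahn and Vatan, 1990). Homogeneity takes the form $\nu(B+x)=e^{-x}\nu(B)$.

A set $A$ is *increasing* if $z\in A$ and $z'\ge z$ imply $z'\in A$. If $A$ is a nonempty, proper, increasing subset of $\ell^\infty(T)$, its *gauge*
$$g(z)=\sup\{x\in\mathbb R:z-x\in A\}$$
is finite and satisfies
$$\inf(z-z')\le g(z)-g(z')\le\sup(z-z').\tag{1}$$
Thus $g$ is nondecreasing and 1-Lipschitz, and $g(z+x)=g(z)+x$. Since $\{g>0\}\subset A\subset\{g\ge0\}$,
$$\nu(A)=\mathbb Ee^{g(V)}.\tag{2}$$

Let $P_h$ be the law of $V+h$. Let $\mathcal H$ be the linear space of those $h\in C(T)$ for which $\|P_{\theta h}-P_0\|_{\rm TV}\to0$ as $\theta\to0$. See Bogachev (2010) for this notion of continuity of a measure.

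**Condition 1.** The space $\mathcal H$ is dense in $C(T)$.

Adding an independent $N(-1/2,1)$ variable to $V$ does not change $\nu$. Hence the diagonal direction $h=1$ can always be put in $\mathcal H$. For finite $T=\{t_1,\dots,t_d\}$, it is therefore enough that $(V(t_j)-V(t_1))_{j\ge2}$ has a Lebesgue density. For general $T$, it is enough that $V$ has an independent Gaussian summand with full support, however small.

We also use a quantitative version. Write $\|v\|_\alpha$ for the sum of $\|v\|$ and the $\alpha$-Hölder constant of $v$.

**Condition 2.** We have $T\subset\mathbb R^d$ and $V=V_0+X$, with $V_0$ and $X$ independent and $X$ centered Gaussian. For some $\alpha\in(0,1]$ and $c>0$, $\mathbb E\exp(c\|V_0\|_\alpha^2)<\infty$ and $\|X\|_\alpha<\infty$ almost surely. For some integer $m$, the restriction to $T$ of every $h\in C_b^m(\mathbb R^d)$ belongs to the Cameron–Martin space of $X$, with norm $\|h\|_X\le C\|h\|_{C^m}$.

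By the Cameron–Martin theorem, Condition 2 implies Condition 1. It holds for the usual Brown–Resnick models; see Example 1.

Under Condition 1, Lemma 1 below shows that for every gauge $g$ and $P_0$-almost every $v$ there is a probability measure $\pi_v$ on $T$ such that
$$\lim_{\theta\to0}\frac{g(v+\theta h)-g(v)}{\theta}=\pi_v(h),\qquad h\in C(T).\tag{3}$$
The measure $\pi_v$ replaces the vector of partial derivatives, and $\pi_v(T)=1$ is Euler's identity. Where no such measure exists, let $\pi_v$ be a fixed probability measure.

Let $A_n$ be increasing sets with gauges $g_n$ and derivatives $\pi_{n,v}$. We perturb them by amounts that depend on the site and on the level. Let $\omega_n:T\times\mathbb R\to(0,\infty)$ be continuous, with
$$\sup\omega_n\to0,\qquad|\log\omega_n(t,x)-\log\omega_n(t,x')|\le C|x-x'|.\tag{4}$$
For $f\in C(T)$, put
$$A_n[f]=\{z\in\ell^\infty(T):z+f\,\omega_n(\cdot,z(\cdot))\in A_n\}.$$
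For large $n$, the slopes of $x\mapsto x+f(t)\omega_n(t,x)$ lie between $1/2$ and $2$, so $A_n[f]$ is increasing. Finally, define functions $\omega_n^v$ and a measure $\mu_n$ on $T$ by
$$\omega_n^v(t)=\omega_n(t,v(t)-g_n(v)),\qquad\mu_n(f)=\mathbb E\big[e^{g_n(V)}\pi_{n,V}(f\omega_n^V)\big].$$

**Theorem 1.** *Let $A_n$ be any increasing sets with $\nu(A_n)$ bounded away from $0$ and $\infty$. Assume (4) and let $f\in C(T)$.*

*(i) Assume Condition 1. Suppose that $\omega_n(t,x)\le\varepsilon_n(1+e^x)$ with $\varepsilon_n\to0$, and that for each $x$ the functions $\omega_n(\cdot,x)/\varepsilon_n$ are equicontinuous. Then*
$$\nu(A_n[f])-\nu(A_n)=\mu_n(f)+o(\varepsilon_n).$$

*(ii) Assume Condition 2. Suppose that there are $\ell_n\to\infty$ such that $\omega_n\ge e^{-\ell_n}$, that $\ell_n^q\sup\omega_n\to0$ for every $q$, and that $|\log\omega_n(t,x)-\log\omega_n(t',x)|\le\ell_n|t-t'|^\alpha$. Then*
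$$\nu(A_n[f])-\nu(A_n)=\mu_n(f)+o(\mu_n(T)).$$

**Remark 1 (Smoothness).** Some assumption like Condition 1 is needed. Take $T=\{1,2\}$, $A_n=\{\max z>0\}$ and $\omega_n=\varepsilon_n$. By (2),
$$\frac{\nu(A_n[f])+\nu(A_n[-f])-2\nu(A_n)}{\varepsilon_n}\to|f(1)-f(2)|\;\mathbb E\big[e^{V(1)}\mathbb 1\{V(1)=V(2)\}\big].$$
There is thus no linearization if $V(1)=V(2)$ with positive probability.

## 3. Rank-based estimators of failure probabilities

Let $\xi_1,\xi_2,\dots$ be i.i.d. random elements of $C(T)$. Let $F_t$ be the distribution function of $\xi_1(t)$ and put $U_i(t)=1-F_t(\xi_i(t))$. Probabilities are outer probabilities where necessary. The next condition is a reformulation of Conditions 1 and 4 of Einmahl and Segers (2021).

**Condition 3.** Each $F_t$ is continuous. There is $u_0\in(0,1]$ such that, for every $\varepsilon\in(0,1]$, the space $T$ is covered by $\mathcal N_\varepsilon<\infty$ sets $S$ satisfying
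$$\mathbb P\big(\inf\nolimits_SU_1\le u<\sup\nolimits_SU_1\big)\le\varepsilon^2u,\qquad0<u\le u_0,$$
and $\int_0^1\sqrt{\log\mathcal N_\varepsilon}\,d\varepsilon<\infty$.

It follows that $\mathbb P(\inf U_1\le u)\le Cu$. Hence $Z_i=-\log U_i$ is a random element of $C(T)$, and
$$\mathbb P(\max Z_1\ge x)\le Ce^{-x}.\tag{5}$$
We measure the distance to the exponent measure by
$$\beta(x)=\sup_{x'\ge x}\ \sup_B\big|e^{x'}\mathbb P(Z_1-x'\in B)-\nu(B)\big|,$$
where $B$ runs over the increasing Borel subsets of $C(T)$ contained in $\{\max z\ge0\}$.

**Condition 4.** The integers $k=k_n$ satisfy $k\to\infty$ and $\tau_n:=\log(n/k)\to\infty$. For every $M>0$, $\beta(\tau_n-M)=O(k^{-1/2})$.

We turn to the margins. Put
$$\Lambda_{n,t}(y)=-\log\{\tfrac nk(1-F_t(y))\},\qquad Q_{n,t}(x)=\inf\{y\in\mathbb R:\Lambda_{n,t}(y)\ge x\}.$$
Whenever $\Lambda_{n,t}(y)$ is finite,
$$Q_{n,t}(\Lambda_{n,t}(y))\le y\le Q_{n,t}(\Lambda_{n,t}(y)+\delta),\qquad\delta>0.\tag{6}$$
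Let $\gamma\in C(T)$ be the extreme value index function and $\gamma_-=\max(-\gamma,0)$. Define
$$q_\gamma(x)=\int_0^xe^{\gamma u}du,\qquad\psi_t(x)=\int_0^x(x-u)e^{-\gamma(t)u}du,\qquad\Psi_t(x)=1+\psi_t(x\vee0).$$
The function $\Psi_t$ gives the factor by which extrapolation inflates the estimation error at site $t$. The following condition bounds the relative error of the generalized Pareto approximation.

**Condition 5.** There are functions $a_n>0$ and $b_n$ on $T$ such that
$$\frac{\sqrt k}{\Psi_t(x)}\Big|\Lambda_{n,t}\big(b_n(t)+a_n(t)q_{\gamma(t)}(x)\big)-x\Big|\to0,$$
uniformly over $t\in T$ and $x\ge-1$ with $\Psi_t(x)\le\sqrt k$.

Write $\xi_{(j)}(t)$ for the $j$th largest of $\xi_1(t),\dots,\xi_n(t)$. Let $\hat\gamma$, $\hat a>0$ and $\hat b\ge\xi_{(k+1)}$ be estimators that are Borel functions of $t$.

**Condition 6.** In $\ell^\infty(T)^3$,
$$(\Gamma_{n1},\Gamma_{n2},\Gamma_{n3}):=\sqrt k\Big(\hat\gamma-\gamma,\ \frac{\hat a}{a_n}-1,\ \frac{\hat b-b_n}{a_n}\Big)\rightsquigarrow(\Gamma_1,\Gamma_2,\Gamma_3),$$
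a centered Gaussian process with continuous paths. The process $G=\Gamma_1+\gamma_-\Gamma_2+\gamma_-^2\Gamma_3$ satisfies $\operatorname{var}\mu(G)>0$ for every probability measure $\mu$ on $T$.

Einmahl and Lin (2006) prove such a convergence for the moment estimators on $[0,1]$. Example 2 gives estimators for which all of Condition 6 follows from Conditions 3 to 5. We put $G_n=\Gamma_{n1}+\gamma_-\Gamma_{n2}+\gamma_-^2\Gamma_{n3}$.

As in Coles and Tawn (1994), the margins are fitted parametrically above the threshold and empirically below it:
$$\hat Q_t(x)=\begin{cases}\hat b(t)+\hat a(t)\,q_{\hat\gamma(t)}(x),&x\ge0,\\ \xi_{(\lceil ke^{-x}\rceil\wedge n)}(t),&x<0.\end{cases}$$
The observations are standardized by their ranks:
$$\hat Z_i(t)=\log\frac{k}{1+\#\{j\le n:\xi_j(t)>\xi_i(t)\}}.$$

A *failure set* is an increasing set $D\subset[-\infty,\infty]^T$ such that $D\cap C(T)$ is Borel. Put $p(D)=\mathbb P(\xi_1\in D)$. We shift the standardized observations by $s$, transform them back, and count the failures:
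$$N_n(s)=\#\big\{i\le n:\big(\hat Q_t(\hat Z_i(t)+s)\big)_{t\in T}\in D\big\}.$$
Then $\hat p_{n,s}=e^{-s}N_n(s)/n$ is a rank-based version of the estimator of de Haan and Sinha (1999). In the spirit of de Valk (2016), we let the data choose the shift:
$$\hat s_n=\inf\{s:N_n(s)\ge k\},\qquad\hat p_n=\hat p_n(D)=\frac kn\,e^{-\hat s_n}.$$

Now let $D=D_n$ and $p_n=p(D_n)\in(0,1)$, and put
$$s_n=\log\frac k{np_n},\qquad w_n=\max_{t\in T}\Psi_t(s_n).$$
If $s_n\to\infty$, then $w_n$ has order $s_n$, $s_n^2$ or $e^{-s_n\min\gamma}$, according as $\min\gamma$ is positive, zero or negative.

**Condition 7.** We have $s_n\to\infty$, and one of the following holds.

- (A) Condition 1 holds, $\gamma$ is positive or constant, $\gamma>-1$, and $w_n=o(\sqrt k)$.
- (B) Condition 2 holds, $\gamma$ is Hölder continuous, and $s_n\le\lambda\log k$ for some $\lambda>0$ with $(2\lambda+1)\min\gamma>-1$.
- (C) Condition 1 holds, $T$ is finite, $\gamma>-1$, and $w_n=o(\sqrt k)$.

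This condition involves $D_n$ only through $p_n$. The requirement $w_n=o(\sqrt k)$ is the usual one for consistency at a single site. Probabilities of order $1/n$ are allowed when $\gamma>-1/2$ in cases (A) and (C), and when $\gamma>-1/3$ in case (B).

Let $g_n$ be the gauge of the standardized failure set
$$A_n=\big\{z\in\ell^\infty(T):\big(Q_{n,t}(s_n+z(t))\big)_{t\in T}\in D_n\big\},$$
and define a measure on $T$ by
$$m_n(dt)=\mathbb E\Big[e^{g_n(V)}\,\Psi_t\big(s_n+V(t)-g_n(V)\big)\,\pi_{n,V}(dt)\Big].$$
It weights each site by its influence on the failure probability and by its inflation factor.

**Theorem 2.** *Assume Conditions 3 to 7. Then, for large $n$,*
$$c\min_{t\in T}\Psi_t(s_n)\le m_n(T)\le Cw_n.\tag{7}$$
*Let $\rho_n=m_n(T)$ in cases (A) and (B), and $\rho_n=w_n$ in case (C). For every $M>0$,*
$$\sup_{|s-s_n|\le M}\Big|\sqrt k\Big(\frac{\hat p_{n,s}}{p_n}-1\Big)-m_n(G_n)\Big|=o_p(\rho_n).\tag{8}$$
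*Moreover,*
$$\sqrt k\Big(\frac{\hat p_n}{p_n}-1\Big)=m_n(G_n)+o_p(\rho_n).\tag{9}$$

Write $\sigma_n^2(D)=\operatorname{var}m_n(G)$, with $m_n$ the measure belonging to $D$. Our main result is the following consequence of Theorem 2.

**Corollary 1.** *Assume Conditions 3 to 6. Let $\underline p_n\le\overline p_n$ be two sequences that both satisfy Condition 7(A) or both satisfy Condition 7(B). Let $\mathcal D_n$ be the class of all failure sets with $\underline p_n\le p(D)\le\overline p_n$. Then, with $\Phi$ the standard normal distribution function,*
$$\sup_{D\in\mathcal D_n}\ \sup_{x\in\mathbb R}\ \bigg|\,\mathbb P\bigg(\frac{\sqrt k}{\sigma_n(D)}\log\frac{\hat p_n(D)}{p(D)}\le x\bigg)-\Phi(x)\bigg|\to0.$$
*In case (C), the same limit holds along every sequence $D_n$ with $\liminf m_n(T)/w_n>0$.*

**Remark 2 (Relation to the bivariate theory).** Case (C) applies in every finite dimension and needs neither a limiting shape of the failure sets nor continuity of the angular density. On the other hand, our bias condition is uniform over all increasing sets, and we standardize by ranks. Theorem 2 therefore does not formally contain the results of de Haan and Sinha (1999) and Drees and de Haan (2015).

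**Remark 3 (Challenges of the proof).** Suppose that $\gamma$ varies and $\min\gamma\le0$. Then $\Psi_t(s_n)/w_n$ tends to the indicator of the set where $\gamma$ is minimal. On a connected space the normalized marginal errors are then not equicontinuous, and normalizing by $w_n$, as in the bivariate theory, can give a degenerate limit. We therefore compare errors at neighbouring sites in ratio rather than in difference. This is the role of Theorem 1(ii), whose remainder is small relative to the linear term itself.

We close the section with three examples. The calculations for the first two are in Appendix B.

**Example 1 (Brown–Resnick processes).** Let $T\subset\mathbb R^d$. Let $X$ be a fractional Brownian field with Hurst index in $(0,1)$ plus an independent standard normal variable. Then $V=X-\frac12\operatorname{var}X$ satisfies Condition 2 and generates a Brown–Resnick process (Kabluchko, Schlather and de Haan, 2009).

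More generally, let $V$ satisfy Condition 2, let $\zeta$ be the pointwise maximum of a Poisson process with intensity $\nu$, and put $\xi_1(t)=q_{\gamma(t)}(\zeta(t))$. If $k\to\infty$ and $k\le n^c$ for some $c<2/3$, then Conditions 3 to 5 hold.

**Example 2 (Pickands estimators).** Following Pickands (1975), put $\hat y_j=\xi_{(\lceil2^{-j}k\rceil)}$ for $j=0,1,2$, and
$$\hat\gamma=\log_2\frac{\hat y_2-\hat y_1}{\hat y_1-\hat y_0},\qquad\hat a=\frac{\hat y_1-\hat y_0}{q_{\hat\gamma}(\log2)},\qquad\hat b=\hat y_0,$$
with $\hat\gamma=0$ and $\hat a=1$ in case of ties. Conditions 3 to 5 imply Condition 6 for these estimators, for every $T$ and $\gamma$.

**Example 3 (Areal totals).** Let $T=[0,1]^d$ and $F_t(y)=1-y^{-1/\gamma(t)}$ for $y\ge1$, with $\gamma>0$. Take $D_n=\{f:\int(f\vee0)\,dt>y_n\}$, using inner integrals, and assume Conditions 3 to 6 and 7(A). For fixed $v$ and large $n$, the number $g_n(v)$ solves
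$$\int_Tp_n^{-\gamma(t)}e^{\gamma(t)\{v(t)-g_n(v)\}}dt=y_n.$$
So $\pi_{n,v}$ has a density proportional to $\gamma(t)$ times this integrand. Step 1 of the proof of Theorem 2 shows that $g_n(v)$ is bounded in $n$ and that $\mathbb Ee^{g_n(V)}\to1$.

If $\gamma$ has a unique maximizer $t_0$, dominated convergence gives $m_n/s_n\to\delta_{t_0}/\gamma(t_0)$ weakly. Hence
$$\frac{\sqrt k}{s_n}\Big(\frac{\hat p_n}{p_n}-1\Big)\rightsquigarrow\frac{\Gamma_1(t_0)}{\gamma(t_0)}.$$
The sites that matter merge into a single cluster, and the dependence structure disappears from the limit.

## 4. Confidence intervals

The variance $\sigma_n^2(D)$ depends on the derivative of a gauge and on the covariance function of $G$. Even its order of magnitude may be unknown. Studentizing over batches, as in Ibragimov and Müller (2010), avoids estimating it.

Fix $J\ge2$. Suppose that $Jn$ curves are observed, and split them into $J$ batches of size $n$. Let $\bar L$ and $S$ be the sample mean and sample standard deviation of the $J$ values of $\log\hat p_n(D)$. For $a\in(0,1)$, let $t_a$ be the $(1-a/2)$-quantile of Student's distribution with $J-1$ degrees of freedom, and put
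$$I_n(D)=\big[\exp(\bar L-t_aS/\sqrt J),\ \exp(\bar L+t_aS/\sqrt J)\big].$$

**Corollary 2.** *Under the conditions of Corollary 1, in case (A) or (B),*
$$\sup_{D\in\mathcal D_n}\big|\mathbb P\{p(D)\in I_n(D)\}-(1-a)\big|\to0.$$

*Proof.* Take any $D_n\in\mathcal D_n$. The $J$ standardized errors in Corollary 1 are independent and converge to standard normal variables. By the continuous mapping theorem, $\sqrt J(\bar L-\log p_n)/S$ converges to Student's distribution with $J-1$ degrees of freedom. ∎

The intervals can be inverted to give design levels. Let $D(y)$, $y\in\mathbb R$, be failure sets, for instance those of a dike raised by $y$. Let $y_n$ solve $p(D(y_n))=p_n$ for a prescribed $p_n\in[\underline p_n,\overline p_n]$. Then $\{y:p_n\in I_n(D(y))\}$ contains $y_n$ with probability tending to $1-a$.

## 5. Proofs for the results of Section 2

We use the following theorem of Aronszajn (1976); see also Benyamini and Lindenstrauss (2000, Chapter 6). Let $g$ be a real Lipschitz function on a separable Banach space, and let $h_1,h_2,\dots$ be nonzero vectors with dense linear span. Then $g$ is Gâteaux differentiable outside a union of Borel sets $E_j$, where $E_j$ meets every line parallel to $h_j$ in a Lebesgue null set.

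**Lemma 1.** *Let $V$ be any random element of $C(T)$ satisfying Condition 1, and let $g$ be a gauge.*

*(i) For $P_0$-almost every $v$, (3) holds with a probability measure $\pi_v$. For every $h\in C(T)$, almost surely,*
$$e^{g(V+h)}-e^{g(V)}=\int_0^1e^{g(V+\theta h)}\pi_{V+\theta h}(h)\,d\theta.\tag{10}$$

*(ii) For a Borel set $S\subset C(T)$, put $P_h^S=\mathbb P(V\in S,\,V+h\in\cdot\,)$. If $h\in\mathcal H$, then $\|P^S_{\theta h}-P_0^S\|_{\rm TV}\to0$ as $\theta\to0$.*

*Proof.* (i) Choose the $h_j$ in $\mathcal H$. For any $h\in C(T)$, Fubini's theorem gives $\int P_{h+\theta h_j}(E_j)\,d\theta=0$. The integrand is continuous in $\theta$, so $P_h(E_j)=0$. Thus $g$ is almost surely Gâteaux differentiable at $V+h$.

By (1), the derivative is a positive linear functional taking the value $1$ at the constant $1$. It is therefore a probability measure. By Fubini's theorem again, almost surely $g$ is differentiable at $V+\theta h$ for almost every $\theta$. Since $\theta\mapsto e^{g(V+\theta h)}$ is Lipschitz on $[0,1]$, (10) follows.

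(ii) Replace $\mathbb 1_S$ by a bounded Lipschitz function $\chi$. The corresponding distance is at most
$$\operatorname{Lip}(\chi)\|\theta h\|+\sup|\chi|\cdot\|P_{\theta h}-P_0\|_{\rm TV}\to0.$$
The replacement changes the distance by at most $2\mathbb E|\chi(V)-\mathbb 1_S(V)|$, which can be made arbitrarily small. ∎

*Proof of Theorem 1.* We drop the index $n$ from $g_n$ and $\pi_{n,v}$. By (1) and (2),
$$e^{g(0)}\mathbb Ee^{\min V}\le\nu(A_n)\le e^{g(0)}\mathbb Ee^{\max V}.$$
Hence $g(0)$ is bounded in $n$, and $e^{g(v)}\le Ce^{\max v}$. Let $\varepsilon_n$ be as given in case (i), and put $\varepsilon_n=\mu_n(T)$ in case (ii). In case (i),
$$e^{g(v)}\|\omega_n^v\|\le\varepsilon_n\big(e^{g(v)}+e^{\max v}\big)\le C\varepsilon_ne^{\max v}.\tag{11}$$
So $\mu_n(T)=O(\varepsilon_n)$ in both cases. Fix $\eta\in(0,1)$.

*Step 1: Freezing the level.* Put $d_n=2(\|f\|+1)\sup\omega_n$. By (4), for large $n$, all $v$ and all $x$ with $|x-g(v)|\le d_n$,
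$$(f-\eta)\omega_n^v\le f\,\omega_n(\cdot,v(\cdot)-x)\le(f+\eta)\omega_n^v.$$
The numbers $x_\pm=g(v+(f\pm\eta)\omega_n^v)$ lie within $d_n/2$ of $g(v)$. If $x$ is slightly larger than $x_+$, then
$$g\big(v-x+f\,\omega_n(\cdot,v(\cdot)-x)\big)\le x_+-x<0,$$
so $v-x\notin A_n[f]$. Likewise $v-x\in A_n[f]$ if $x$ is slightly smaller than $x_-$. The gauge of $A_n[f]$ at $v$ thus lies in $[x_-,x_+]$. By (2),
$$\Delta_n(f-\eta)\le\nu(A_n[f])-\nu(A_n)\le\Delta_n(f+\eta),$$
where
$$\Delta_n(f)=\mathbb E\big[e^{g(V+f\omega_n^V)}-e^{g(V)}\big].$$
Since $\eta$ is arbitrary, it suffices to show that $\Delta_n(f)=\mu_n(f)+o(\varepsilon_n)$ for every $f\in C(T)$.

*Step 2: Case (i).* By (11), there is a compact set $K\subset C(T)$ such that $\{V\notin K\}$ contributes at most $\eta\varepsilon_n$ in absolute value to each of $\Delta_n(f)$ and $\mu_n(f)$, for large $n$.

For $v\in K$, the functions $v-g(v)$ lie in a compact set that does not depend on $n$. By (4) and the assumptions of (i), the functions $f\omega_n^v/\varepsilon_n$, for $v\in K$ and $n\ge1$, are uniformly bounded and equicontinuous. They are also Lipschitz in $v\in K$, uniformly in $n$.

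By the Arzelà–Ascoli theorem and Condition 1, we can therefore find a finite Borel partition of $K$ and a finite set $\mathcal H_0\subset\mathcal H$, both independent of $n$, with the following property. For each $n$ and each cell $S$, some $h\in\mathcal H_0$ satisfies
$$\|f\omega_n^v-\varepsilon_nh\|\le\eta\varepsilon_n,\qquad v\in S.$$
Replace $f\omega_n^v$ by $\varepsilon_nh$ on each cell. By (1) and $\pi_v(T)=1$, this changes $\Delta_n(f)$ and $\mu_n(f)$ by at most $C\eta\varepsilon_n$ in total, with $C$ independent of $\eta$.

After the replacement, (10) shows that the cell $S$ contributes to the difference of the two quantities the amount
$$\varepsilon_n\int_0^1\!\!\int e^{g(v)}\pi_v(h)\,\big(P^S_{\theta\varepsilon_nh}-P_0^S\big)(dv)\,d\theta.$$
The integrand is bounded, uniformly in $n$, within distance $1$ of $K$. By Lemma 1(ii), this amount is $o(\varepsilon_n)$. There are finitely many pairs $(S,h)$ and $\eta$ is arbitrary, so (i) follows.

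*Step 3: Case (ii), choice of a smooth direction.* Write $\ell=\ell_n$. With independent copies $X'$ and $X''$ of $X$, we may take
$$V=V'+\ell^{-2}X'',\qquad V'=V_0+(1-\ell^{-4})^{1/2}X'.$$
By Fernique's theorem, $\mathbb E\exp(c\|X\|_\alpha^2)<\infty$ for some $c$. The event
$$\Omega=\{\|V'\|_\alpha\le\ell,\ \|X''\|\le\ell\}$$
therefore has probability at least $1-Ce^{-c\ell^2}$, and $e^{\max V}$ has moments of all orders. Since $\varepsilon_n\ge e^{-\ell}\nu(A_n)$, the Cauchy–Schwarz inequality gives
$$\mathbb E[e^{\max V}\mathbb 1_{\Omega^c}]=o(\varepsilon_n).\tag{12}$$

Suppose that $\|V'\|_\alpha\le\ell$. Then $\varphi=\log\omega_n^{V'}$ has $\alpha$-Hölder constant at most $C\ell$. Extend it to $\mathbb R^d$ by
$$\varphi(t)=\min\Big[\log\sup\omega_n,\ \inf_{t'\in T}\{\varphi(t')+C\ell|t-t'|^\alpha\}\Big].$$
Convolve this with a fixed smooth, compactly supported probability density, rescaled to radius $\ell^{-2/\alpha}$. The result $\tilde\varphi$ satisfies $|\tilde\varphi-\varphi|\le C/\ell$, and its derivatives of orders $1,\dots,m$ are bounded by a power of $\ell$.

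Fix $\tilde f\in C_b^m(\mathbb R^d)$ with $f+\eta\le\tilde f\le f+2\eta$ on $T$, and put $h=\tilde fe^{\tilde\varphi}$. If $\|V'\|_\alpha>\ell$, put $h=0$. Then $h$ is a measurable function of $V'$. For some $q$, uniformly in $V'$,
$$\|h\|+\|h\|_X\le C\ell^q\sup\omega_n=o(\ell^{-3}).\tag{13}$$
On $\Omega$ we have $\|V-V'\|\le1/\ell$. Hence $e^{\tilde\varphi}/\omega_n^V\to1$ uniformly, by (1) and (4). For large $n$, therefore,
$$f\omega_n^V\le h\le(f+3\eta)\omega_n^V\quad\text{on }\Omega.\tag{14}$$

*Step 4: Case (ii), change of measure.* Given $V'$, the process $V$ is Gaussian and satisfies Condition 1. The Cameron–Martin norm of $h$ for this conditional law is $\sigma=\ell^2\|h\|_X=o(1/\ell)$, by (13). By the Cameron–Martin theorem, the conditional law of $V+\theta h$ has density
$$R_\theta=\exp(\theta\sigma N-\theta^2\sigma^2/2)$$
with respect to that of $V$, where $N$ is standard normal. So (10) gives
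$$\mathbb E\big[e^{g(V+h)}-e^{g(V)}\,\big|\,V'\big]=\int_0^1\mathbb E\big[e^{g(V)}\pi_V(h)R_\theta\,\big|\,V'\big]\,d\theta.$$
On $\{|N|\le\ell\}$ we have $R_\theta\to1$ uniformly. On the complement we apply the Cauchy–Schwarz inequality. Replacing $R_\theta$ by $1$ thus causes an error of at most
$$o(1)\,\mathbb E\big[e^{g(V)}\pi_V(|h|)\,\big|\,V'\big]+Ce^{-c\ell^2}\,\mathbb E\big[e^{2\max V}\,\big|\,V'\big]^{1/2}.$$
By (12) and (14), the expectation of this bound is $o(\varepsilon_n)$. Using (12), (14) and the monotonicity of $g$, we conclude that
$$\begin{aligned}\Delta_n(f)&\le\mathbb E\big[e^{g(V+h)}-e^{g(V)}\big]+o(\varepsilon_n)\\&=\mathbb E\big[e^{g(V)}\pi_V(h)\big]+o(\varepsilon_n)\le\mu_n(f)+3\eta\varepsilon_n+o(\varepsilon_n).\end{aligned}$$
Choosing instead $f-2\eta\le\tilde f\le f-\eta$ gives the matching lower bound. ∎

## 6. Proofs for the results of Section 3

We use Theorem 2.14.2 of van der Vaart and Wellner (1996). For a class $\mathcal F$ with envelope $F$, it bounds the expected supremum of the absolute value of the empirical process by a universal constant times
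$$\|F\|_2\int_0^1\sqrt{1+\log N_{[\,]}(\varepsilon\|F\|_2,\mathcal F,L_2)}\,d\varepsilon.\tag{15}$$
Let $U_{j:n}(t)=1-F_t(\xi_{(j)}(t))$, the $j$th smallest of $U_1(t),\dots,U_n(t)$.

**Lemma 2.** *Assume Conditions 3 and 4. For every $\eta>0$ there is $K$ such that, for large $n$, with probability at least $1-\eta$,*
$$\Big|\log\frac{nU_{j:n}(t)}j\Big|\le\frac K{\sqrt k}\big\{1+(k/j)^{3/4}\big\}\qquad\text{for all }t\in T\text{ and }\sqrt k\le j\le u_0n/4.$$

*Proof.* Fix $u\le u_0$ and consider the indicators $\mathbb 1\{U_1(t)\le y\}$, for $t\in T$ and $0\le y\le u$. Their envelope $\mathbb 1\{\inf U_1\le u\}$ has expectation between $u$ and $Cu$. Take the sets $S$ of Condition 3 and consecutive points $y'<y''$ of a grid on $[0,u]$ with mesh at most $\varepsilon^2u$. The brackets
$$\big[\mathbb 1\{\sup\nolimits_SU_1\le y'\},\ \mathbb 1\{\inf\nolimits_SU_1\le y''\}\big]$$
cover the class, and $\mathcal N_\varepsilon\lceil\varepsilon^{-2}\rceil$ of them suffice. Their squared sizes are at most $(1+\varepsilon^2)y''-(1-\varepsilon^2)y'\le3\varepsilon^2u$. Put
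$$R(u)=\sup_{t\in T,\,0\le y\le u}\big|\#\{i:U_i(t)\le y\}-ny\big|.$$
By (15), $\mathbb E^*R(u)\le C\sqrt{nu}$.

By Markov's inequality, with probability at least $1-\eta$ we have $R(2^lk/n)\le K_12^{|l|/4}\sqrt{2^lk}$ for all integers $l$ with $2^lk/n\le u_0$. Given $j$, choose $l$ with $2j\le2^lk<4j$. This yields
$$R(2j/n)<j\delta_j,\qquad\delta_j=K_2k^{-1/2}\{1+(k/j)^{3/4}\}\le2K_2k^{-1/8}.$$
So at least $j$ of the $U_i(t)$ are at most $(1+\delta_j)j/n$, and fewer than $j$ are at most $(1-\delta_j)j/n$. Hence $|nU_{j:n}(t)/j-1|\le\delta_j$, and the lemma follows. ∎

On the logarithmic scale, the error of the fitted margins is
$$H_n(t,x)=\Lambda_{n,t}(\hat Q_t(x))-x.$$
Put $c_0=\log(8/u_0)$.

**Lemma 3.** *Assume Conditions 3 to 6, and let $x_n\to\infty$ with $\max_t\Psi_t(x_n)=o(\sqrt k)$. For every $\eta>0$ there is $K$ such that, for large $n$, with probability at least $1-\eta$,*
$$\big|\sqrt kH_n(t,x)-\Psi_t(x)G_n(t)\big|\le\eta\Psi_t(x)+K\qquad\text{for all }t\in T\text{ and }c_0-\tau_n\le x\le x_n.$$

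*Proof.* For $x<0$, put $j=\lceil ke^{-x}\rceil\in(k,u_0n/4]$. Then $H_n(t,x)=-\log(nU_{j:n}(t)/j)+O(1/k)$ and $\Psi_t(x)=1$. The claim follows from Lemma 2 and $\|G_n\|=O_p(1)$.

Now let $0\le x\le x_n$. We suppress $t$; all estimates are uniform in $t$ and $x$. By Lemma 4 in Appendix A, $x_n=o(\sqrt k)$, so $(\hat\gamma-\gamma)x=o_p(1)$. Therefore
$$q_{\hat\gamma}(x)-q_\gamma(x)=\int_0^xe^{\gamma u}\big(e^{(\hat\gamma-\gamma)u}-1\big)du=(\hat\gamma-\gamma)e^{\gamma x}\psi(x)\{1+o_p(1)\}.$$
Also $q_\gamma(x)=e^{\gamma x}\psi'(x)$ and $1=e^{\gamma x}\psi''(x)$. It follows that $\{\hat Q(x)-b_n\}/a_n=q_\gamma(x)+e^{\gamma x}\delta$, where
$$\sqrt k\,\delta=\Gamma_{n1}\psi(x)+\Gamma_{n2}\psi'(x)+\Gamma_{n3}\psi''(x)+o_p(\Psi(x)).\tag{16}$$
By Lemma 4, $\delta=O_p(\Psi(x)/\sqrt k)=o_p(1)$.

Let $\delta'=q_\gamma^{-1}(\delta)=\delta\{1+o_p(1)\}$. Since $q_\gamma(x+\delta')=q_\gamma(x)+e^{\gamma x}q_\gamma(\delta')$, we have $\hat Q(x)=b_n+a_nq_\gamma(x+\delta')$. Moreover, $\Psi(x+\delta')\le C\Psi(x)$ with probability tending to one. By Condition 5, $\sqrt kH_n(t,x)$ also has the expansion (16).

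By Lemma 4, $\psi/\Psi$, $\psi'/\Psi$ and $\psi''/\Psi$ tend to $1$, $\gamma_-$ and $\gamma_-^2$ as $x\to\infty$, uniformly in $t$. This gives the bound $\eta\Psi(x)$ for $x$ larger than some $x(\eta)$. For $x\le x(\eta)$, all terms are $O_p(1)$ and are absorbed in $K$. ∎

*Proof of Theorem 2.* Put $Z_{n,i}=Z_i-\tau_n$. By homogeneity and Condition 4, for every fixed $M'$,
$$e^x\,\mathbb P(Z_1-x\in B)=\nu(B)+O(k^{-1/2}),\tag{17}$$
uniformly over $x\ge\tau_n$ and increasing Borel sets $B\subset\{\max z\ge-M'\}$.

*Step 1: The standardized failure set.* Let $\bar x=\log(1/p_n)=\tau_n+s_n$. By (6), $Z_1-\bar x\in A_n$ implies $\xi_1\in D_n$, which in turn implies $Z_1-\bar x+\delta\in A_n$ for all $\delta>0$. As $0<p_n<1$, the set $A_n$ is nonempty and proper, and
$$\mathbb P\{g_n(Z_1)>\bar x\}\le p_n\le\mathbb P\{g_n(Z_1)\ge\bar x\}.\tag{18}$$
By (1) and (5), the right side is at most $Cp_ne^{g_n(0)}$. So $g_n(0)$ is bounded below.

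If $g_n(0)>x$ for a fixed $x$, the left side is at least
$$\mathbb P(\min Z_1>\bar x-x)=p_ne^x\{\mathbb Ee^{\min V}+o(1)\}.$$
For large $x$ this is eventually impossible. Hence $c_1=\sup_n|g_n(0)|<\infty$. Now (17) and (18) give
$$\nu(A_n)=1+O(k^{-1/2}).\tag{19}$$

Choose $\kappa\in(\max\gamma_-,1)$, with $\kappa(2\lambda+1)<1$ in case (B). By Lemma 4, $w_n=O(e^{\kappa s_n})$ and, for large $n$,
$$\Psi_t(s_n+x)\le w_ne^{\kappa(x\vee0)}\le w_n(1+e^x).\tag{20}$$
This gives the upper bound in (7). For the lower bound, restrict the expectation defining $m_n$ to an event $\{\|V\|\le C\}$ of positive probability and use that $\log\Psi_t$ is Lipschitz. In particular, $\rho_n\to\infty$ in all cases. In case (A), $\min_t\Psi_t(s_n)$ has the same order as $w_n$, and hence so does $\rho_n$.

*Step 2: Applying Theorem 1.* Put $\varepsilon_n=w_n/\sqrt k$. Define a truncation level by $L_n=\frac12\log k$ in case (B), and by
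$$L_n=\min\{\tfrac12\log k,\ \kappa^{-1/2}\log(1/\varepsilon_n)\}$$
in cases (A) and (C). In all cases,
$$L_n\to\infty,\qquad w_ne^{\kappa L_n}=o(\sqrt k),\qquad1\le\sqrt k\,e^{-L_n}=o(\rho_n).\tag{21}$$

Let $\omega_n(t,x)=k^{-1/2}\Psi_t(s_n+(x\wedge L_n))$. It satisfies (4), by (20), (21) and Lemma 4.

In cases (A) and (C), Theorem 1(i) applies. Equicontinuity is trivial if $\gamma$ is constant or $T$ is finite. If $\gamma>0$, it holds because $\omega_n(\cdot,x)/\varepsilon_n\to(\min\gamma)/\gamma$ uniformly.

In case (B), decrease $\alpha$ so that $\gamma$ is $\alpha$-Hölder. We have $k^{-1/2}\le\omega_n\le Ck^{-c}$ and $s_n+L_n=O(\log k)$. By Lemma 4, Theorem 1(ii) applies with $\ell_n=C\log k$.

The measure $m_n-\sqrt k\,\mu_n$ is nonnegative. By (20) and (21), its mass is at most
$$w_n\,\mathbb E\Big[e^{g_n(V)}e^{\kappa\{\max V-g_n(V)\}}\mathbb 1\{\max V-g_n(V)>L_n\}\Big]\le Cw_ne^{(\kappa-1)L_n}=o(\rho_n).$$
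Theorem 1 and (19) thus yield
$$\sqrt k\,\{\nu(A_n[f])-1\}=m_n(f)+o(\rho_n),\qquad f\in C(T).\tag{22}$$

*Step 3: Sorting the observations.* Fix $M>0$ and $\eta\in(0,1)$, and put $M'=M+c_0+c_1+3$. Call the index $i$

- *low* if $\max Z_{n,i}<-M'$;
- *regular* if it is not low and $M'-\tau_n\le Z_{n,i}\le L_n-M'$ on $T$;
- *exceptional* otherwise.

We claim that the number $E_n$ of exceptional indices satisfies
$$E_n/k=O_p(e^{-L_n}).\tag{23}$$
By (5), the expected number of $i$ with $\max Z_{n,i}>L_n-M'$ is $O(ke^{-L_n})$. The other exceptional indices satisfy $Z_i-(\tau_n-M')\in B$, where
$$B=\{\max z\ge0,\ \min z<2M'-\tau_n\}.$$
This set is the difference of two nested increasing sets. Because $Z_1\ge0$, the event $\{Z_1-(\tau_n-2M')\in B\}$ is empty, so $\nu(B)\le2\beta(\tau_n-2M')$. The expected number of these indices is therefore at most $4ke^{M'}\beta(\tau_n-2M')=O(\sqrt k)$. This proves (23).

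*Step 4: Bracketing the count.* By Condition 6, there is a finite set $\mathcal F\subset C(T)$ such that, for large $n$, with probability at least $1-\eta$, some $f\in\mathcal F$ satisfies $\|G_n-f\|\le\eta$. Intersect this event with those of Lemmas 2 and 3, taking $x_n=s_n+L_n$ and a common $K$. The intersection $\Omega_n$ has inner probability at least $1-3\eta$.

For $f\in\mathcal F$, let $g_n^\pm$ be the gauge of $A_n[f\pm2\eta]$. Then $|g_n^\pm-g_n|\le1$ for large $n$. Put
$$\delta_n(x)=(5K+2)k^{-1/2}\{1+e^{3(x\wedge L_n)/4}\}.$$
This function and its Lipschitz constant are $O(k^{-1/8})$. For large $n$ and $|r|\le M$, the sets
$$B_n^+(r)=\{z:g_n^+(z+\delta_n(z))+r\ge0\},\qquad B_n^-(r)=\{z:g_n^-(z-\delta_n(z))+r>0\}$$
are therefore increasing Borel subsets of $C(T)$, contained in $\{\max z\ge-M'\}$. For fixed $f$ they are not random. Let $N_n^\pm(r)=\#\{i:Z_{n,i}\in B_n^\pm(r)\}$. We show that on $\Omega_n$, with $f$ such that $\|G_n-f\|\le\eta$,
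$$N_n^-(r)-E_n\le N_n(s_n+r)\le N_n^+(r)+E_n,\qquad|r|\le M.\tag{24}$$

If $\hat Z_i(t)=\log(k/j)$, then $\xi_i(t)=\xi_{(j)}(t)$, even in the presence of ties. Hence
$$Z_{n,i}(t)=\log\frac k{nU_{j:n}(t)}.$$

Suppose that $i$ is low. Applying Lemma 2 at the index $\lceil ke^{M'-1}\rceil$ shows that $\hat Z_i\le1-M'$. By (6) and Lemma 3,
$$\hat Q_t(\hat Z_i(t)+s_n+r)\le\hat Q_t(s_n+1+M-M')\le Q_{n,t}(s_n+2+M-M').$$
As $g_n(2+M-M')<0$, the index $i$ is counted in none of $N_n(s_n+r)$, $N_n^+(r)$ and $N_n^-(r)$.

Suppose that $i$ is regular. Then $e^3\sqrt k\le nU_i(t)\le e^{-3}u_0n/8$. Applying Lemma 2 at the two ends of its range shows that $j$ lies in that range. The lemma then gives first $\|\hat Z_i-Z_{n,i}\|\le1$ and next
$$|\hat Z_i-Z_{n,i}|+2(K+1)k^{-1/2}\le\delta_n(Z_{n,i}).$$
Put $x=\hat Z_i(t)+r$ and $\chi_t^\pm(x)=x+\{f(t)\pm2\eta\}\omega_n(t,x)$. The level $s_n+x$ lies in the range of Lemma 3, so by (6),
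$$Q_{n,t}\big(s_n+\chi_t^-(x)-Kk^{-1/2}\big)\le\hat Q_t(s_n+x)\le Q_{n,t}\big(s_n+\chi_t^+(x)+(K+1)k^{-1/2}\big).$$
The slopes of $\chi_t^\pm$ are at least $1/2$. With $z^\pm=Z_{n,i}\pm\delta_n(Z_{n,i})+r$, we obtain
$$Q_{n,t}\big(s_n+\chi_t^-(z^-(t))\big)\le\hat Q_t(\hat Z_i(t)+s_n+r)\le Q_{n,t}\big(s_n+\chi_t^+(z^+(t))\big).$$
Since $D_n$ is increasing, $i$ is counted in $N_n(s_n+r)$ if $z^-\in A_n[f-2\eta]$, and only if $z^+\in A_n[f+2\eta]$. This proves (24).

*Step 5: Evaluating the brackets.* Fix $f\in\mathcal F$. For $v\in C(T)$, the set $\{x:x+v\in B_n^\pm(r)\}$ is a half-line. Let $x_1$ be its endpoint and put $x_0=-g_n^\pm(v)-r$. By (1), $|x_1-x_0|\le\delta_n(x_1+\max v)\le1$. Therefore
$$|e^{-x_1}-e^{-x_0}|\le2e^{-x_0}\,\delta_n(x_0+1+\max v)\le Ck^{-1/2}e^{\max v}.$$
Taking expectations at $v=V$ gives, uniformly in $|r|\le M$,
$$\nu(B_n^\pm(r))=e^r\nu(A_n[f\pm2\eta])+O(k^{-1/2}).$$
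By (17), the same expansion holds for $\mathbb EN_n^\pm(r)/k$.

The sets $B_n^\pm(r)$ are nested in $r$, and the largest contains $Z_{n,1}$ with probability $O(k/n)$. A nested class has bracketing numbers $O(\varepsilon^{-2})$ relative to its envelope. By (15),
$$\sup_{|r|\le M}|N_n^\pm(r)-\mathbb EN_n^\pm(r)|=O_p(\sqrt k).$$
Together with (22), this yields, uniformly in $|r|\le M$ and in $f\in\mathcal F$,
$$\sqrt k\,\{e^{-r}N_n^\pm(r)/k-1\}=m_n(f\pm2\eta)+o_p(\rho_n).\tag{25}$$

*Step 6: Conclusion.* We have $\hat p_{n,s_n+r}/p_n=e^{-r}N_n(s_n+r)/k$. By (21) and (23) to (25), the left side of (8) is at most $3\eta\,m_n(T)+o_p(\rho_n)$ on $\Omega_n$. Since $m_n(T)=O(\rho_n)$ and $\eta$ is arbitrary, (8) follows.

Let $R_n$ be the left side of (8) for $M=1$, and put
$$\theta_n^\pm=1+k^{-1/2}\{m_n(G_n)\pm R_n\}=1+o_p(1).$$
Then $e^r\theta_n^-\le N_n(s_n+r)/k\le e^r\theta_n^+$ for $|r|\le1$. Since $N_n$ is nondecreasing, with probability tending to one,
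$$-\log\theta_n^+\le\hat s_n-s_n\le-\log\theta_n^-.$$
This says that $\theta_n^-\le\hat p_n/p_n\le\theta_n^+$, which proves (9). ∎

*Proof of Corollary 1.* Every sequence $D_n\in\mathcal D_n$ satisfies Condition 7. By Pólya's theorem, it suffices to prove convergence in distribution along each such sequence. Put $\bar m_n=m_n/m_n(T)$. As $T$ is compact, every subsequence has a further subsequence along which $\bar m_n$ converges weakly to a probability measure $\mu$.

Along it, $\bar m_n(f_n)\to\mu(f)$ whenever Borel functions $f_n$ converge uniformly to $f\in C(T)$. The extended continuous mapping theorem gives $\bar m_n(G_n)\rightsquigarrow\mu(G)$. Since the covariance function of $G$ is continuous,
$$\sigma_n^2(D_n)/m_n(T)^2\to\operatorname{var}\mu(G)>0.$$
By (9), $\sqrt k(\hat p_n/p_n-1)/\sigma_n(D_n)$ is asymptotically standard normal. We may pass to the logarithm because $\sigma_n(D_n)=O(w_n)=o(\sqrt k)$. The same argument applies in case (C), where the extra assumption gives $\rho_n=O(m_n(T))$. ∎

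## Appendix A: Auxiliary results

**Lemma 4.** *For $t\in T$ and $x>0$,*
$$0\le\frac{\psi_t'(x)}{\psi_t(x)}-\gamma_-(t)\le\frac2x,\qquad0\le\frac{\psi_t''(x)}{\psi_t'(x)}-\gamma_-(t)\le\frac1x.$$
*Uniformly in $t,t'\in T$ and $x\ge0$,*
$$\psi_t'(x)+\psi_t''(x)\le C\Psi_t(x),\qquad\Psi_t(x)\ge c(1+x),\qquad\Big|\log\frac{\Psi_t(x)}{\Psi_{t'}(x)}\Big|\le x\,|\gamma(t)-\gamma(t')|.$$
*In particular, $\log\Psi_t$ is Lipschitz, uniformly in $t$. If $\gamma>0$, then $\Psi_t(x)/x\to1/\gamma(t)$ uniformly in $t$ as $x\to\infty$.*

*Proof.* We have $\psi''(x)=e^{-\gamma x}$ and $\psi(0)=\psi'(0)=0$. Hence $\psi''=1-\gamma\psi'$ and $\psi'=x-\gamma\psi$. If $\gamma\le0$, combine these identities with $\psi'\ge x$ and $\psi\ge x^2/2$. If $\gamma>0$, then $\psi'$ is concave, so $\psi'\ge x\psi''$ and $\psi\ge x\psi'/2$. This proves the first display.

The first bound of the second display follows for $x\ge1$ and is clear for $x\le1$. The second follows from $\psi(x)\ge x\psi(1)$ for $x\ge1$, which holds by convexity. The third follows from $|\partial\psi/\partial\gamma|\le x\psi$. Finally, if $\gamma>0$, then $\psi=(x-\psi')/\gamma$ with $0\le\psi'\le1/\gamma$. ∎

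## Appendix B: The examples: further details

### B.1. Example 1

*Condition 2.* The fractional Brownian field has Hölder continuous paths and variance function. Its spectral density $\varsigma$ satisfies $\varsigma(u)\ge c(1+|u|)^{-2m}$ for some integer $m>d/2$. Multiply $h\in C_b^m(\mathbb R^d)$ by a smooth cut-off function equal to $1$ on $T$. Fourier inversion gives $h(t)=h(0)+\int(e^{iu\cdot t}-1)\hat h(u)\,du$. Hence
$$\|h\|_X^2\le h(0)^2+\int\frac{|\hat h(u)|^2}{\varsigma(u)}\,du\le C\|h\|_{C^m}^2.$$

*Condition 3.* Let $S\subset T$ be closed and let $u=1-\exp(-e^{-x})\le1/2$. If $\inf_SU_1\le u<\sup_SU_1$, some Poisson point $z$ satisfies $\max_Sz\ge x>\min_Sz$. This has probability at most
$$e^{-x}\,\mathbb E\big[e^{\max_SV}-e^{\min_SV}\big]\le2u\,(\operatorname{diam}S)^\alpha\,\mathbb E\big[\|V\|_\alpha e^{\max V}\big].$$
So $\mathcal N_\varepsilon$ can be taken polynomial in $1/\varepsilon$.

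*Condition 4.* From $y/(1+y)\le1-e^{-y}\le y$ we get $\zeta\le Z_1\le\log(1+e^\zeta)$. Let $B\subset\{\max z\ge0\}$ be a nonempty increasing Borel set. Its gauge satisfies $g(v)\le\max v$. Let $x\ge1$. First,
$$\mathbb P(Z_1-x\in B)\ge1-\exp\{-e^{-x}\nu(B)\}\ge e^{-x}\nu(B)-Ce^{-2x}.$$

Conversely, if $Z_1-x\in B$, some Poisson point $z$ has $\max z\ge x-1$. Let $\zeta'$ be the maximum of the other points and put $Y=1+e^{\max\zeta'}$. Then
$$Z_1\le z+Ye^{-\min z}\le z+Ye^{1-x+\max z-\min z}.$$
By Mecke's formula, the expected sum over Poisson points equals the integral over $z$ with respect to $\nu$, with $\zeta'$ an independent copy of $\zeta$. With $Y$ independent of $V$ and $\delta=Ye^{1-x+2\|V\|}$, this gives
$$e^x\,\mathbb P(Z_1-x\in B)\le\mathbb E\min\{e^{g(V)+\delta},e^{1+\max V}\}\le\nu(B)+3\,\mathbb E\big[e^{\max V}(\delta\wedge1)\big].$$
The variable $Y-1$ is Fréchet with index one, so $\mathbb EY^\theta<\infty$ for $\theta\in(0,1)$. Since $\delta\wedge1\le\delta^\theta$, we get $\beta(x)=O(e^{-\theta x})$ for every such $\theta$. This suffices when $k\le n^c$ with $c<2/3$.

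*Condition 5.* Take $b_n=q_\gamma(\tau_n)$ and $a_n=e^{\gamma\tau_n}$, so that $b_n+a_nq_\gamma(x)=q_\gamma(\tau_n+x)$. By the same elementary inequalities, the absolute value in Condition 5 is at most $e^{-\tau_n-x}\le ek/n=o(k^{-1/2})$.

### B.2. Example 2

Conditions 3 and 4 imply Conditions 1 to 4 of Einmahl and Segers (2021). Their Theorem 1 and Corollary 3 state that
$$\sqrt k\,\{\tfrac nkU_{\lceil ku\rceil:n}(t)-u\}\rightsquigarrow-W(t,u)\quad\text{in }\ell^\infty(T\times[0,1]).$$
Here $W$ is centered Gaussian, with
$$\mathbb E[W(t,u)W(t',u')]=\nu\{z:z(t)>-\log u,\ z(t')>-\log u'\},$$
and its paths are continuous for the standard deviation semimetric. Since $V$ is continuous, they are also continuous in the usual sense.

Put $x_j=j\log2$. Then $\sqrt k\{\Lambda_{n,t}(\hat y_j(t))-x_j\}$ converges, jointly in $j=0,1,2$, to $W_j(t)=2^jW(t,2^{-j})$. By Condition 5 and monotonicity, so does $\sqrt k\{q_\gamma^{-1}((\hat y_j-b_n)/a_n)-x_j\}$.

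The normalized estimators are smooth functions of the three variables $(\hat y_j-b_n)/a_n$. A Taylor expansion, uniform in $t$, gives the convergence in Condition 6. Linearizing the equations $\hat b+\hat aq_{\hat\gamma}(x_j)=\hat y_j$ shows that
$$\Gamma_1\psi(x_j)+\Gamma_2\psi'(x_j)+\Gamma_3\psi''(x_j)=W_j,\qquad j=0,1,2.$$

Thus $G=\sum_je_jW_j$ for continuous functions $e_j$ on $T$. We claim that $e_0>0$. Where $\gamma\ge0$, this holds because $G=\Gamma_1$ and $\partial\hat\gamma/\partial\hat y_0>0$. Where $\gamma<0$, the second derivative of $\Gamma_1\psi+\Gamma_2\psi'+\Gamma_3\psi''$ is $Ge^{-\gamma x}$, so $G$ is a positive multiple of $W_0-2W_1+W_2$.

Finally, for a probability measure $\mu$ with support $S$,
$$\operatorname{var}\mu(G)=\int\Big(\int\sum_{j=0}^22^je_j(t)\,\mathbb 1\{z(t)>x_j\}\,\mu(dt)\Big)^2\nu(dz).$$
The inner integral is positive whenever $0<\max_Sz<\log2$. This set has $\nu$-measure $\frac12\mathbb Ee^{\max_SV}>0$, so $\operatorname{var}\mu(G)>0$.
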